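\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=1.2in,bottom=1.1in,left=0.9in,right=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Open question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dive}{div}

\title[Unknottedness under optimal curvature bounds]{Unknottedness of free boundary minimal surfaces\\ under optimal curvature bounds}
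\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chu and Franz proved that, in a compact three-manifold with nonnegative Ricci curvature and strictly convex boundary, a free boundary minimal surface is determined up to isotopy by its genus and boundary graph. We prove that connected free boundary minimal surfaces are unknotted in every Riemannian three-ball with nonnegative scalar curvature and mean convex boundary, and in every three-ball with $\Ric\ge-2$ and boundary mean curvature at least $2$. Both bounds are optimal, and every unknotted surface occurs in the first setting. We also show that the theorem of Chu and Franz holds, with no assumption on the topology of the manifold or of the surface, under the sharp condition $\Ric>-2\min_{\partial M}\det\II$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper $(M^3,g)$ is a compact connected Riemannian manifold with nonempty boundary. We write $R$ for its scalar curvature, $\II$ for the second fundamental form of $\partial M$ with respect to the outward unit normal $N$, and $H=\operatorname{tr}\II$, so that the Euclidean unit ball has $H=2$. A \emph{free boundary minimal surface} is a smooth compact surface $\Sigma$ with $\Sigma\cap\partial M=\partial\Sigma$ that has zero mean curvature and is orthogonal to $\partial M$. Surfaces are embedded unless we call them immersed.

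The study of the isotopy type of minimal surfaces goes back to Lawson \cite{Law70}, who proved that they are unknotted in a three-sphere of positive Ricci curvature. Meeks--Simon--Yau \cite{MSY82} extended this to nonnegative scalar curvature. In the Euclidean ball, minimal surfaces with one boundary curve on the sphere are unknotted by Meeks \cite{Mee81}, while Hall \cite{Hal84} found knotted ones with several boundary curves. Hyperbolic space contains complete knotted minimal surfaces, by de Oliveira--Soret \cite{dOS98}.

In the free boundary setting, the relevant invariant besides the genus is the \emph{boundary graph}. It has a vertex for each component of $\partial M\setminus\partial\Sigma$ and an edge for each component of $\partial\Sigma$, joining the adjacent regions. If $M$ is a ball this graph is a tree, and for each genus and tree there is a standard model surface \cite[Definition~2.7]{CF25}. A connected surface is \emph{unknotted} if it is smoothly isotopic to its model, and \emph{knotted} otherwise. After related work of Choe--Fraser \cite{ChF18}, and using a theorem of Frohman \cite{Fro92}, Chu--Franz \cite[Theorem~1.1]{CF25} proved that if
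\begin{equation}\label{eq:CF}
\Ric\ge0\quad\text{and}\quad \II>0,
\end{equation}
then free boundary minimal surfaces are unknotted. Here $M$ is automatically a ball and the surfaces are automatically connected, by Fraser--Li \cite{FL14}.

That proof rests on the Frankel property, which already fails in mean convex Euclidean domains such as a dumbbell. We show that unknottedness needs neither the Frankel property, nor convexity, nor nonnegative curvature, and we find the exact range of lower curvature bounds that imply it in mean convex balls. We do not discuss the companion result of \cite{CF25} on self-shrinkers.

\subsection{Mean convex balls}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(M^3,g)$ be diffeomorphic to the closed ball, with
\[
R\ge-6k^2\quad\text{and}\quad H\ge 2k
\]
for some constant $k\ge0$. If $k>0$, suppose also that every closed, connected, orientable, stable minimal surface immersed in $M$ is a sphere. Then every connected free boundary minimal surface in $M$ with nonempty boundary is unknotted. In particular, two such surfaces with equal genus and isomorphic boundary graphs are smoothly isotopic.
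\end{theorem}

A Ricci bound makes the condition on closed surfaces automatic.

\begin{corollary}\label{cor:main}
The conclusion of Theorem~\ref{thm:main} holds in every Riemannian three-ball such that
\begin{enumerate}[\normalfont(a)]
\item $R\ge0$ and $H\ge0$, or
\item $\Ric\ge-2k^2$ and $H\ge2k$ for some $k\ge0$.
\end{enumerate}
\end{corollary}

Case (a) is the free boundary counterpart of the theorem of Meeks--Simon--Yau, and covers all mean convex domains of $\R^3$ that are diffeomorphic to a ball. Case (b) covers, for instance, the geodesic balls of $\Hy^3$.

In this generality a free boundary minimal surface can be disconnected. When $H>0$, its components cannot be linked.

\begin{theorem}\label{thm:split}
Let $M$ be as in Theorem~\ref{thm:main}, with $H>0$, and let $\Sigma\subset M$ be a free boundary minimal surface without closed components. Then there are disjoint properly embedded discs in $M\setminus\Sigma$ that cut $M$ into balls, each containing at most one component of $\Sigma$.
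\end{theorem}

\subsection{Convex manifolds}
We next ask how far \eqref{eq:CF} can be relaxed if, as in \cite{CF25}, nothing is assumed about the topology of $M$ or the connectedness of $\Sigma$. The answer involves the product of the principal curvatures of $\partial M$. The case $k=0$ below is the theorem of Chu--Franz.

\begin{theorem}\label{thm:convex}
Suppose that $(M^3,g)$ satisfies
\[
\Ric\ge-2k^2,\qquad \II>0,\qquad \det\II>k^2
\]
for some $k\ge0$. Then $M$ is diffeomorphic to a ball, and every free boundary minimal surface in $M$ is connected, has nonempty boundary and is unknotted. Hence its genus and boundary graph determine it up to smooth isotopy.
\end{theorem}

\subsection{Optimality}
None of these constants can be improved.

\begin{theorem}\label{thm:sharp}
Let $\varepsilon>0$.
\begin{enumerate}[\normalfont(i)]
\item There is a compact strictly convex domain in $\Hy^3$, with principal curvatures in $(1-\varepsilon,1+\varepsilon)$, that contains a knotted free boundary minimal surface.
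\item There is a metric on the ball, with $R\ge-\varepsilon$ and all principal curvatures of the boundary equal to $1$, that admits a knotted free boundary minimal surface.
\item There is a hyperbolic solid torus with $\II>0$ and $\det\II=1$ that contains infinitely many pairwise nonisotopic free boundary minimal annuli with the same boundary graph.
\end{enumerate}
\end{theorem}

By scaling, Corollary~\ref{cor:main} and Theorem~\ref{thm:sharp} settle all pairs of constants $h\ge0$ and $c\in\R$. For connected surfaces in a ball:
\begin{itemize}
\item the bounds $H\ge h$ and $\Ric\ge c$ imply unknottedness if and only if $c\ge-h^2/2$;
\item the bounds $H\ge h$ and $R\ge c$ imply unknottedness if and only if $c\ge0$.
\end{itemize}
Part (ii) also shows that the condition on closed surfaces cannot be removed from Theorem~\ref{thm:main}. Part (iii) shows that the last inequality in Theorem~\ref{thm:convex} must be strict, and that Corollary~\ref{cor:main} needs $M$ to be a ball.

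Chu and Franz asked which boundary graphs occur in a given genus. In the larger class of Corollary~\ref{cor:main}(a), with the metric allowed to vary, there is no restriction.

\begin{theorem}\label{thm:converse}
A compact, connected, properly embedded surface with nonempty boundary in the three-ball is a free boundary minimal surface for some metric with $R\ge0$ and $H\ge0$ if and only if it is unknotted. In particular, every finite tree with at least one edge occurs in every genus.
\end{theorem}

Our results leave out boundaries that are not mean convex.

\begin{question*}
For which $h<0$ are the connected free boundary minimal surfaces unknotted in every three-ball with $R\ge6$ and $H\ge h$?
\end{question*}

\subsection{Key ideas of the proofs}
As in \cite{CF25}, we have to show that $\pi_1(\Sigma)\to\pi_1(C)$ is onto for each side $C$ of $\Sigma$. If it is not, a doubling trick of Long--Niblo \cite{LN91} gives a \emph{finite} cover of $C$ in which $\Sigma$ has several lifts. We do not try to show that these lifts meet. We separate them by an area-minimizing surface, which for topological reasons cannot consist of discs and spheres only (Section~\ref{sec:prelim}). So stable discs and spheres are harmless, although they destroy the Frankel property.

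The other stable surfaces are studied in Section~\ref{sec:stable}. For $k=0$ one uses the Gauss--Bonnet argument of Schoen--Yau \cite{SY79}, as in \cite{Amb15}. For $k>0$ we adapt their weighted geodesic argument \cite{SY83}, in which the boundary term $H\ge2k$ turns out to compensate exactly for $R\ge-6k^2$. For Theorem~\ref{thm:convex} we exclude stable discs too, through the Fiala--Hartman inequality. The unknottedness results are proved in Section~\ref{sec:heegaard}, and the examples are built in Section~\ref{sec:examples}.

\section{Topological preliminaries}\label{sec:prelim}

In this section $M$ is diffeomorphic to a ball, and surfaces are smooth, compact and properly embedded. A connected surface $\Sigma$ divides $M$ into two parts, whose closures we call its \emph{sides}. It is a \emph{strong Heegaard splitting} if $\pi_1(\Sigma)\to\pi_1(C)$ is onto for both sides $C$. We use Frohman's classification \cite[Theorem~2.1]{Fro92} in the following smooth form.

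\begin{theorem}[{\cite[Lemma~2.5, Proposition~2.8 and Theorem~2.9]{CF25}}]\label{thm:frohman}
A connected surface in $M$ with nonempty boundary is unknotted if and only if it is a strong Heegaard splitting. Two such splittings with equal genus and isomorphic boundary graphs are smoothly isotopic.
\end{theorem}

\begin{definition}\label{def:isolate}
Let $\Sigma\subset M$ be a possibly disconnected surface, $C$ the closure of a component of $M\setminus\Sigma$, and $\hat C\to C$ a connected finite cover. Denote by $\hat\Sigma$ and $\hat\Gamma$ the preimages of $C\cap\Sigma$ and of $\Gamma=C\cap\partial M$. A surface $S\subset\hat C\setminus\hat\Sigma$ with $\partial S\subset\hat\Gamma$ \emph{isolates} a component $\hat\Sigma_0$ of $\hat\Sigma$ if every generic path from $\hat\Sigma_0$ to another component of $\hat\Sigma$ crosses $S$ an odd number of times.
\end{definition}

\begin{proposition}\label{prop:cover}
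Let $\Sigma$ be connected with nonempty boundary, and let $C$ be a side for which $\pi_1(\Sigma)\to\pi_1(C)$ is not onto. Then there are a connected finite cover $\hat C$ and a component $\hat\Sigma_0$ of $\hat\Sigma$ that is not isolated by any disjoint union of discs and spheres.
\end{proposition}

\begin{proof}
Let $J$ be the image of $\pi_1(\Sigma)$ in $G=\pi_1(C)$, and pick $x\in G\setminus J$. The double of $C$ along $\Sigma$ is a compact three-manifold with fundamental group $G*_JG$. If $\iota_1,\iota_2$ are the inclusions of the factors, then $\iota_1(x)\ne\iota_2(x)$ by the normal form theorem for amalgams. Fundamental groups of compact three-manifolds are residually finite (Hempel \cite{Hem87} together with geometrization; see \cite{AFW15}). So there is a homomorphism $q$ from $G*_JG$ to a finite group with $q\iota_1(x)\neq q\iota_2(x)$. The subgroup
\[
\{y\in G: q\iota_1(y)=q\iota_2(y)\}
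\]
has finite index, contains $J$ and omits $x$. The corresponding cover $\hat C$ has degree at least two, and one component $\hat\Sigma_0$ of $\hat\Sigma$ covers $\Sigma$ with degree one. Hence $\hat\Sigma$ is disconnected.

We claim that $\pi_2(C)=0$ and that each component of $\Gamma$ is $\pi_1$-injective in $C$. A sphere embedded in the interior of $C$ bounds a ball in the interior of $M$. This ball misses $\Sigma$, because $\Sigma$ is connected and meets $\partial M$. Thus $C$ is irreducible, and $\pi_2(C)=0$ by the sphere theorem. If a component of $\Gamma$ were not $\pi_1$-injective, the loop theorem would give a properly embedded disc $D\subset C\setminus\Sigma$ with $\partial D$ essential in $\Gamma$. But $\Sigma$ lies on one side of $D$ in $M$, so $\partial D$ bounds a disc in $\partial M\setminus\partial\Sigma$, and hence in $\Gamma$. This proves the claim.

Both properties pass to $(\hat C,\hat\Gamma)$. Therefore every sphere in $\hat C$, and every disc with boundary in $\hat\Gamma$, is trivial in $H_2(\hat C,\hat\Gamma;\Z_2)$. Such a surface has even intersection number with a path from $\hat\Sigma_0$ to another component of $\hat\Sigma$.
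\end{proof}

\section{Stable free boundary minimal surfaces}\label{sec:stable}

In this section $S$ is a compact, connected, orientable, two-sided immersed free boundary minimal surface. Let $\nu$ be its unit normal, $A$ its second fundamental form, $K$ its Gauss curvature, $\eta$ its outward conormal and $\kappa$ the geodesic curvature of $\partial S$. Put $V=\Ric(\nu,\nu)+|A|^2$. The surface is \emph{stable} if
\[
Q(f)=\int_S\big(|\nabla f|^2-Vf^2\big)-\int_{\partial S}\II(\nu,\nu)f^2\ge0
\]
for every Lipschitz function $f$ on $S$. The Gauss equation and the free boundary condition give
\begin{equation}\label{eq:gauss}
V=\tfrac12\big(R+|A|^2\big)-K,\qquad \kappa=\II(e,e)=H-\II(\nu,\nu),
\end{equation}
where $e$ is a unit tangent to $\partial S$. If $S$ is stable, taking $f=1$ yields
\begin{equation}\label{eq:chi}
2\pi\chi(S)\ge\frac12\int_SR+\int_{\partial S}H.
\end{equation}
The next lemma replaces \eqref{eq:chi} when $R$ may be negative.

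\begin{lemma}\label{lem:disc}
Suppose $R\ge-6k^2$ and $H\ge2k$ with $k>0$. If $S$ is stable and $\partial S\ne\emptyset$, then $S$ is a disc.
\end{lemma}

\begin{proof}
The first eigenfunction $\varphi>0$ of $Q$ satisfies $\Delta\varphi+V\varphi\le0$ and $\partial_\eta\varphi=\II(\nu,\nu)\varphi$. By \eqref{eq:gauss}, the curvatures of the metric $\tilde g=\varphi^2g$ on $S$ satisfy
\begin{equation}\label{eq:conf}
\varphi^2\tilde K=K-\Delta\log\varphi\ge|\nabla\log\varphi|^2-3k^2,\qquad
\varphi\tilde\kappa=\kappa+\partial_\eta\log\varphi=H\ge2k.
\end{equation}

Assume that $S$ is not a disc. Then its universal cover has disconnected boundary. As $S$ is compact, there is a path $\gamma$ of least $\tilde g$-length among those joining two distinct boundary components of the cover. By minimality it meets the boundary only at its endpoints, so it is a $\tilde g$-geodesic orthogonal to the boundary. The second variation of length gives
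\[
\int_\gamma\big(f_{\tilde s}^2-\tilde Kf^2\big)\,d\tilde s\ge\sum_{\partial\gamma}\tilde\kappa f^2
\]
for every function $f$ on $\gamma$. Let $s\in[0,\ell]$ be the $g$-arclength, so that $d\tilde s=\varphi\,ds$. Put $y=(\log\varphi)'$ and $f=\varphi^{1/2}\xi$. Using \eqref{eq:conf}, and then $y\xi\xi'-\frac34y^2\xi^2\le\frac13(\xi')^2$, we get
\[
2k\big(\xi(0)^2+\xi(\ell)^2\big)
\le\int_0^\ell\Big[\big(\xi'+\tfrac12y\xi\big)^2+(3k^2-y^2)\xi^2\Big]ds
\le\int_0^\ell\Big[\tfrac43(\xi')^2+3k^2\xi^2\Big]ds.
\]
Choose $\xi(s)=\cosh\big(\frac{3k}2(s-\frac\ell2)\big)$, which solves $\frac43\xi''=3k^2\xi$. The last integral is then
\[
\tfrac43\big[\xi\xi'\big]_0^\ell=2k\tanh(3k\ell/4)\big(\xi(0)^2+\xi(\ell)^2\big).
\]
This is a contradiction, since $\tanh<1$.
\end{proof}

To exclude discs we use the Fiala--Hartman inequality (\cite[Section~6]{Har64}; see also \cite[Chapter~4]{SST03}). It states that if $S$ is a smooth Riemannian disc, $\rho$ is the distance to $\partial S$ and $T=\max\rho$, then
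\begin{equation}\label{eq:FH}
\mathcal H^1(\{\rho=t\})\le|\partial S|-t\int_{\partial S}\kappa-\int_S(t-\rho)_+K\qquad\text{for a.e. }t\in(0,T).
\end{equation}

\begin{lemma}\label{lem:nodisc}
Suppose $\Ric\ge-2k^2$, $\II>0$ and $\det\II>k^2$ with $k>0$. If $\partial S\neq\emptyset$, then $S$ is unstable.
\end{lemma}

\begin{proof}
Rescale so that $k=1$. Then $R\ge-6$ and $H\ge2\sqrt{\det\II}>2$, so by Lemma~\ref{lem:disc} we may assume that $S$ is a disc. The function $\psi(t)=\sinh^2(T-t)$ satisfies $\psi(T)=\psi'(T)=0$ and $\psi''=2+4\psi>0$. Multiply \eqref{eq:FH} by $\psi''(t)$ and integrate over $(0,T)$. By the coarea formula,
\begin{equation}\label{eq:FH2}
\int_S\big(2+4\psi(\rho)+K\psi(\rho)\big)\le\int_{\partial S}\big(2\sinh T\cosh T-\kappa\sinh^2T\big).
\end{equation}
Let $f=\cosh(T-\rho)$, so that $f^2=1+\psi(\rho)$ and $|\nabla f|^2=\psi(\rho)$ almost everywhere. We have $V\ge-2$, and also $V\ge-3-K$ by \eqref{eq:gauss}. Hence
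\[
|\nabla f|^2-Vf^2=\psi(\rho)-V-V\psi(\rho)\le2+4\psi(\rho)+K\psi(\rho).
\]
Together with \eqref{eq:FH2}, this gives
\[
Q(f)\le\int_{\partial S}\big(2\sinh T\cosh T-\II(e,e)\sinh^2T-\II(\nu,\nu)\cosh^2T\big).
\]
The integrand is negative, because $\II(e,e)\,\II(\nu,\nu)\ge\det\II>1$.
\end{proof}

Closed surfaces are handled by a classical argument (cf.\ Kasue \cite{Kas83}).

\begin{lemma}\label{lem:closed}
Suppose $\Ric\ge-2k^2$ and $H\ge2k$ with $k>0$. Then $M$ contains no closed immersed minimal surface, and the universal cover of $M$ has connected boundary.
\end{lemma}

\begin{proof}
A closed minimal surface misses $\partial M$, since $H>0$. Let $\gamma\colon[0,d]\to M$ be a shortest geodesic from it to $\partial M$. Sum the second variation of length over two parallel orthonormal normal fields, each multiplied by $f(t)=\cosh kt$. This gives the contradiction
\[
0\le\int_0^d\big(2(f')^2+2k^2f^2\big)\,dt-2kf(d)^2=2k(\tanh kd-1)f(d)^2<0 .
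\]
If the universal cover had disconnected boundary, there would be a shortest geodesic between two distinct boundary components, of length $2d$ say. Parametrize it by $[-d,d]$. The same function $f$ gives twice the negative quantity above.
\end{proof}

\section{Minimal surfaces in mean convex balls are strong Heegaard splittings}\label{sec:heegaard}

We use the notation of Definition~\ref{def:isolate}, and lift metrics from $C$ to $\hat C$. The first lemma makes no curvature assumption.

\begin{lemma}\label{lem:minimize}
Let $M$ be a ball and let $\Sigma$ be a free boundary minimal surface whose components are all unstable. Fix $C$, $\hat C$ and $\hat\Sigma_0$. For every smooth metric $g'$ sufficiently $C^1$-close to $g$, the component $\hat\Sigma_0$ is isolated by a (possibly empty) two-sided surface $S$ that is a stable free boundary minimal surface for $g'$.
\end{lemma}

\begin{proof}
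On each component of $C\cap\Sigma$, let $\nu$ point into $C$. The first eigenfunction $\varphi>0$ of $Q$ satisfies $\Delta\varphi+V\varphi>0$ and $\partial_\eta\varphi=\II(\nu,\nu)\varphi$. Subtract from it a small function that vanishes on the boundary and has positive conormal derivative. We obtain $\varphi>0$ with
\[
\Delta\varphi+V\varphi>0,\qquad \partial_\eta\varphi<\II(\nu,\nu)\varphi .
\]
Extend $\varphi\nu$ to a vector field tangent to $\partial M$. Its flow foliates a collar of $C\cap\Sigma$ in $C$ by surfaces $\Sigma_t$. Let $X$ be the unit normal to the leaves in the direction of increasing $t$. Then $\dive X$ is the mean curvature of the leaves, and at $t=0$
\[
\partial_t\dive X=-\Delta\varphi-V\varphi<0,\qquad \partial_t\langle X,N\rangle=\II(\nu,\nu)\varphi-\partial_\eta\varphi>0 .
\]
So for a small $\delta>0$ we have, on the compact layer $\{\delta\le t\le3\delta\}$,
\begin{equation}\label{eq:barrier}
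\dive X<0,\qquad\text{and}\qquad\langle X,N\rangle>0\ \text{ along }\partial M .
\end{equation}
These inequalities persist when $X$, $N$ and the divergence are computed with a metric $g'$ close to $g$. From now on we use $g'$.

Let $P(E)$ be the perimeter of a set $E$ in the interior of $\hat C$. Minimize $P$ among the sets that contain the collar $\{t<\delta\}$ of $\hat\Sigma_0$ and miss the collars $\{t<\delta\}$ of the other components of $\hat\Sigma$. A minimizer $E$ exists because $\hat C$ is compact. Let $W$ be the collar $\{t<2\delta\}$ of $\hat\Sigma_0$. The divergence theorem on $W\setminus E$ and the second inequality in \eqref{eq:barrier} give
\[
P(E\cup W)\le P(E)+\int_{W\setminus E}\dive X .
\]
By the first inequality in \eqref{eq:barrier}, $W\subset E$ up to a null set. The same argument for the complement shows that $E$ misses the collars $\{t<2\delta\}$ of the other components.

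Let $S$ be the closure of the reduced boundary of $E$ in the interior of $\hat C$. Near $S$, the set $E$ minimizes $P$ with no constraint. In dimension three, the boundary of such a minimizer is a smooth properly embedded minimal surface that meets $\hat\Gamma$ orthogonally; see \cite{Gru87,DPM17} for regularity at $\hat\Gamma$. It is two-sided and stable, and it isolates $\hat\Sigma_0$ because it bounds $E$.
\end{proof}

When $k=0$ we need to make the curvature inequalities strict.

\begin{lemma}\label{lem:conformal}
Suppose $R\ge0$ and $H\ge0$, and let $C\subsetneq M$ be compact. There are metrics arbitrarily $C^\infty$-close to $g$ with $R>0$ on $C$ and $H>0$ on $\partial M$.
\end{lemma}

\begin{proof}
Choose a smooth function $w$ with $w=-1$ on $C$ and $\int_Mw=|\partial M|$, and solve $\Delta u=w$ with $\partial_Nu=1$. Put $v=1+\varepsilon u$ for small $\varepsilon>0$. The metric $v^4g$ has scalar curvature $v^{-5}(Rv-8\varepsilon w)$ and boundary mean curvature $v^{-3}(Hv+4\varepsilon)$.
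\end{proof}

\begin{proposition}\label{prop:isolate}
Let $M$ be as in Theorem~\ref{thm:main} and let $\Sigma$ be a free boundary minimal surface whose components are all unstable. For every $C$ and $\hat C$, each component of $\hat\Sigma$ is isolated by a disjoint union of discs and spheres.
\end{proposition}

\begin{proof}
If $k>0$, apply Lemma~\ref{lem:minimize} with $g'=g$. The components of $S$ are orientable and project to stable immersed surfaces in $M$. The closed ones are spheres by hypothesis, and the others are discs by Lemma~\ref{lem:disc}. If $k=0$, take $g'$ from Lemma~\ref{lem:conformal}. Then every component of $S$ has positive Euler characteristic by \eqref{eq:chi}.
\end{proof}

For $k=0$ there may be stable annuli, to which this proposition does not apply. We treat annuli directly.

\begin{lemma}\label{lem:annulus}
In a ball with $R\ge0$ and $H\ge0$, every free boundary minimal annulus $\Sigma$ is a strong Heegaard splitting.
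\end{lemma}

\begin{proof}
One side of $\Sigma$ meets $\partial M$ in two discs. It is bounded by a sphere, so it is a ball. The other side $C$ is bounded by the torus $\Sigma\cup\Gamma$, where $\Gamma$ is an annulus.

Each of the two faces $\Sigma$ and $\Gamma$ carries a function $f>0$ with $Lf>0$, where $L$ is the Jacobi operator of that face: take $f=e^{aw}$, with $w$ free of critical points and $a$ large. Move $\Sigma$ into $C$ with initial normal speed $f$, keeping its boundary on $\partial M$. Likewise move $\partial M$ inwards, with a positive speed equal to $f$ on $\Gamma$. The outward mean curvature of each face is initially nonnegative and has derivative $Lf>0$. After a short time we obtain a smaller copy of $C$, bounded by two strictly mean convex faces that meet at angles close to $\pi/2$. Rounding these convex edges gives a smooth strictly mean convex domain $C'\subset C$ homeomorphic to $C$.

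By Lemma~\ref{lem:conformal}, $C'$ has a metric with positive scalar curvature and strictly mean convex boundary. Its double then has a metric of positive scalar curvature \cite[Theorem~5.7]{GL80a}, so the fundamental group of the double does not contain $\Z^2$ \cite{SY79}. Hence $\partial C$ is compressible in $C$. As seen in the proof of Proposition~\ref{prop:cover}, $C$ is irreducible, so it is a solid torus. Finally, $H_1(\Sigma)\to H_1(C)=\pi_1(C)$ is onto by the Mayer--Vietoris sequence of $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
If $\Sigma$ is unstable, Propositions~\ref{prop:cover} and~\ref{prop:isolate} show that it is a strong Heegaard splitting. If $\Sigma$ is stable, then by Lemma~\ref{lem:disc} and \eqref{eq:chi} either it is a disc, or $k=0$ and it is an annulus. Both sides of a disc are balls, and annuli are covered by Lemma~\ref{lem:annulus}. In all cases Theorem~\ref{thm:frohman} applies. The corollary follows from the case $k=0$ and from Lemma~\ref{lem:closed}.
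\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Let $\Sigma^*$ be the union of the components of $\Sigma$ that are not discs. They are unstable, by Lemma~\ref{lem:disc} if $k>0$, and by \eqref{eq:chi} and $H>0$ if $k=0$. Fix two of them, $\Sigma_1$ and $\Sigma_2$. Let $C$ be the closure of the component of $M\setminus\Sigma^*$ adjacent to $\Sigma_1$ on the side containing $\Sigma_2$. By Proposition~\ref{prop:isolate} with $\hat C=C$, a union of discs and spheres isolates $\Sigma_1$ in $C$. Take a generic path $\gamma$ from $\Sigma_1$ to $\Sigma_2$ that does not return to $C$ after leaving it. One of these discs and spheres, call it $D$, crosses $\gamma$ an odd number of times, so it separates $\Sigma_1$ from $\Sigma_2$. As both meet $\partial M$, $D$ is a disc.

Given a finite family $\mathcal D$ of disjoint properly embedded discs in $M\setminus\Sigma^*$, we can take $D$ disjoint from $\mathcal D$. Indeed, make them transverse and surger $D$ along a circle or arc of intersection that is innermost, respectively outermost, in $\mathcal D$. This produces a disc and a sphere, or two discs, all in $M\setminus\Sigma^*$. Their total intersection number with $\gamma$ is still odd. So one of them is a disc that separates $\Sigma_1$ from $\Sigma_2$ and has fewer intersections with $\mathcal D$, and we iterate.

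Now start from the family formed by the disc components of $\Sigma$ and their parallel copies on both sides. Add in turn a disjoint separating disc for each pair of components of $\Sigma^*$. Then discard the disc components of $\Sigma$ from the family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Increasing $k$ slightly, we may assume $k>0$. Note that $H>2k$. Let $M'$ be $M$ if $M$ is orientable, and its orientable double cover otherwise. By Lemmas~\ref{lem:nodisc} and~\ref{lem:closed}, $M'$ contains no orientable stable free boundary minimal surface, closed or not.

Minimizing area in a nonzero class of $H_2(M',\partial M';\Z)$ would produce such a surface, as in \cite[Section~2]{FL14}. Hence $H^1(M';\Z)=0$, which forces the components of $\partial M'$ to be spheres. By Lemma~\ref{lem:closed}, $\partial M'$ is connected and $\pi_1(\partial M')\to\pi_1(M')$ is onto. Thus $M'$ is simply connected and bounded by a sphere, so it is a ball by Perelman's proof of the Poincar\'e conjecture. A ball has no free involution, so $M'=M$.

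Let $\Sigma$ be a free boundary minimal surface. Its components have nonempty boundary and are unstable. If there were more than one, some component of $M\setminus\Sigma$ would be adjacent to two of them, and Lemma~\ref{lem:minimize} would produce a nonempty stable surface. So $\Sigma$ is connected, and Corollary~\ref{cor:main}(b) applies.
\end{proof}

\section{The curvature bounds are optimal}\label{sec:examples}

\subsection{Knotted surfaces}
We identify $\Hy^3$ with the interior of the closed unit ball $B$, and \emph{minimizer} means a properly embedded surface in $\Hy^3$ that is area-minimizing mod~$2$. We use the following facts from Mart\'in--White \cite[Sections~2 and~3]{MW14}, which rest on \cite{And82,HL87,Ton96}.
\begin{enumerate}[(F1)]
\item Every finite union $\Lambda$ of disjoint smooth Jordan curves in $\partial B$ is the ideal boundary of a minimizer. Any such minimizer $Y$ has a smooth closure $\overline Y=Y\cup\Lambda$, orthogonal to $\partial B$. Each component lies in the convex hull of its ideal boundary.
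\item Every sequence of minimizers $Y_n$ has a subsequence converging smoothly on compact subsets of $\Hy^3$ to a minimizer $Y$. Suppose that, in an open subset of $\partial B$, the ideal boundaries converge smoothly to a curve with multiplicity $m$. This curve lies in $\overline Y$ if $m$ is odd, and is disjoint from $\overline Y$ if $m$ is even.
\end{enumerate}
Knotted minimal surfaces in $\Hy^3$ were first found in \cite{dOS98}. We need one that is smooth up to $\partial B$, so we give a construction by a thin bridge, in the spirit of \cite{Hal84} and \cite{MW14}.

\begin{lemma}\label{lem:knotted}
There is a connected minimizer $Y$, bounded by three disjoint smooth Jordan curves, such that $\overline Y$ is knotted in $B$.
\end{lemma}

\begin{proof}
\emph{Step 1: two separate pieces.} Let $D_1,D_1'\subset\partial B$ be disjoint closed round discs, so close that the two planes they span do not form a minimizer. This happens as soon as replacing two facing unit discs by a thin annulus lowers the area. By (F1), every minimizer bounded by $\partial D_1\cup\partial D_1'$ is connected. Let $B_1\subset B$ be the closure of a hyperbolic half-space whose ideal disc contains $D_1\cup D_1'$ in its interior. Let $(B_2,D_2,D_2')$ be an isometric copy of $(B_1,D_1,D_1')$ at a large distance, and let $\Lambda_0$ be the union of the four circles.

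Midway between $B_1$ and $B_2$, the convex hull of $\Lambda_0$ lies in an arbitrarily thin tube around a geodesic. Minimizers have uniformly bounded curvature, so a minimizer bounded by $\Lambda_0$ does not enter this part of the tube. It therefore has exactly two components, one in each $B_i$.

\emph{Step 2: the bridge.} In the interior of the ideal disc of $B_i$, join the centres of $D_i$ and $D_i'$ by an arc $s_i$ that crosses each of the two circles once. Choose a smooth embedded arc $\alpha\subset\partial B$ from $\partial D_1$ to $\partial D_2$, otherwise disjoint from the four discs, which crosses first $s_2$ and then $s_1$, once each, and has no other point on $s_1\cup s_2$.

To see that $\alpha$ exists, draw it as the segment $[0,3]$ of the real axis in the plane. Let $s_1$ leave $0$ through the upper half-plane and end just after crossing the axis at $2$. Let $s_2$ leave $3$ through the lower half-plane and end just after crossing at $1$. These arcs can be drawn disjoint, and any two pairs of disjoint arcs on a sphere differ by a diffeomorphism.

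Let $\Lambda_n$ consist of $\partial D_1'$, $\partial D_2'$ and the smoothed boundary of the disc obtained by joining $D_1$ to $D_2$ with a band of width $1/n$ along $\alpha$. Let $Y_n$ be a minimizer bounded by $\Lambda_n$. By (F2) and the convex hull property, a subsequence converges to a minimizer $Y_0$ with ideal boundary $\Lambda_0$, and
\begin{equation}\label{eq:hausdorff}
\text{every neighbourhood of $\overline{Y_0}\cup\alpha$ in $B$ contains $\overline{Y_n}$ for large $n$.}
\end{equation}
By Step 1, there is a properly embedded arc $\tau_i\subset B_i\setminus\overline{Y_0}$ with the same endpoints as $s_i$. For large $n$, the surface $\overline{Y_n}$ misses $\tau=\tau_1\cup\tau_2$. So no component of $\overline{Y_n}$ separates the endpoints of either $\tau_i$. It follows that each component contains all three curves of $\Lambda_n$ or none. There are no closed components, so $Y_n$ is connected.

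\emph{Step 3: knottedness.} Take a map $\partial B_i\setminus\partial\tau_i\to S^1$ that is constant outside a thin neighbourhood of $s_i$ and winds once across $s_i$. It extends to $B_i\setminus\tau_i$, because the inclusion induces an isomorphism on $H_1$. Extending by a constant, we get a map $B\setminus\tau\to S^1\vee S^1$. Send the two generators of $\pi_1(S^1\vee S^1)$ to the transpositions $x=(12)$ and $y=(23)$. This defines a homomorphism
\[
\Psi\colon\pi_1(B\setminus\tau)\to\mathfrak S_3 .
\]
The arc $\alpha$ reads the word $yx$. Hence, up to conjugation, the image of $\pi_1(\overline{Y_0}\cup\alpha)$ lies in the subgroup generated by $x$ and $(yx)y(yx)^{-1}=x$. Applying \eqref{eq:hausdorff} to a regular neighbourhood, we see that the image of $\pi_1(\overline{Y_n})$ has order at most two for large $n$.

On the other hand, take circles in $\partial B$ just outside $D_1'$ and $D_2'$. Join them by a path in $\partial B$ that avoids the four discs and $s_1\cup s_2$, and push it slightly into $\Hy^3$ where it meets $\alpha$. The resulting connected graph $Z$ misses $\overline{Y_0}\cup\alpha\cup\tau$, and $\Psi$ maps $\pi_1(Z)$ onto $\mathfrak S_3$. For large $n$, the graph $Z$ lies in one side $C$ of $\overline{Y_n}$ and $\tau$ lies in the other. So $\Psi$ maps $\pi_1(C)$ onto $\mathfrak S_3$, and $\pi_1(\overline{Y_n})\to\pi_1(C)$ is not onto. By Theorem~\ref{thm:frohman}, $\overline{Y_n}$ is knotted.
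\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Let $Y$ be given by Lemma~\ref{lem:knotted}, with Euclidean unit normal $\nu$. Put $w_0(p)=(1-|p|^2)/2$, so that the hyperbolic metric is $w_0^{-2}g_{\R^3}$. Since $\overline Y$ is orthogonal to $\partial B$, the function $\partial_\nu w_0$ vanishes on $\partial\overline Y$, so $\partial_\nu w_0/w_0$ is smooth on $\overline Y$. Choose $v\in C^\infty(B)$ with $\partial_\nu v=\partial_\nu w_0/w_0$ on $\overline Y$. Then $w=e^{-v}w_0$ is a defining function for $\partial B$, and $\partial_\nu w=0$ on $\overline Y$.

For small $\delta>0$ let $M_\delta=\{w\ge\delta\}$. Its boundary is orthogonal to $Y$, and the pair $(M_\delta,Y\cap M_\delta)$ is diffeomorphic to $(B,\overline Y)$. If $\lambda_1,\lambda_2$ and $n$ are the Euclidean principal curvatures and outward normal of $\partial M_\delta$, its hyperbolic principal curvatures are $w_0\lambda_j-\partial_nw_0$. As $\delta\to0$, the surface $\partial M_\delta$ converges smoothly to $\partial B$, so these tend uniformly to $1$.

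(ii) Let $F\subset S^3$ be the boundary of a tubular neighbourhood of a trefoil knot. Fix a metric $g_0$ on $S^3$ that is a flat product near $F$, and a flat ball in this product region centred at some $p\in F$, with radial coordinate $r$. Let $\zeta(r)\ge0$ be a cutoff function supported in this ball and equal to $1$ near $p$. For small $m>0$ put
\[
M=S^3\setminus\{r<m/2\},\qquad g=u^4g_0,\qquad u=1+m\zeta/r .
\]
As $1/r$ is harmonic, the scalar curvature of $g$ is bounded below independently of $m$. The principal curvatures of $\partial M$ are $-u^{-2}(1/r+2u'/u)=2/(27m)$. After rescaling so that they equal $1$, we have $R\ge-O(m^2)$.

The reflection across $F$ is an isometry near $F$ and preserves $\partial M$. Hence $F\cap M$ is totally geodesic and orthogonal to $\partial M$. One of its sides has the nonabelian fundamental group of the trefoil, in which $\pi_1(F\cap M)$ has abelian image. So $F\cap M$ is knotted.

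(iii) Consider the hyperbolic metric $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2$ on the solid torus $\{r\le1,\ z\in\R/\Z\}$. The boundary has principal curvatures $\coth1$ and $\tanh1$. For $n\in\Z$, the helicoid $\{\theta\equiv2\pi nz \bmod\pi\}$ is an embedded annulus, ruled by geodesics normal to the boundary. It is minimal, because the half-turn about each ruling preserves it and reverses its normal. Its boundary graph consists of two vertices joined by two edges. Its boundary curves have slope $n$, so different values of $n$ give nonisotopic annuli.
\end{proof}

\subsection{Every unknotted surface occurs}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
One implication is Corollary~\ref{cor:main}(a). For the other, it suffices to realize each genus and tree by one connected example. Indeed, that example is unknotted by the corollary, and we can pull back its metric by a diffeomorphism.

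We work with triples $(g,\sigma,F)$ of the following kind: $g$ is a metric on $S^3$ with $R>0$; $\sigma$ is an isometric reflection across a sphere; and $F$ is a $\sigma$-invariant surface, transverse to that sphere, which is the fixed set of an isometric involution defined near $F$ and commuting with $\sigma$. One half of $S^3$ is then a ball with totally geodesic boundary, in which half of $F$ is a totally geodesic free boundary surface. The round sphere gives such a triple, and the resulting surface is a disc.

To get an annulus, let $a$ be a smooth function on $[-1,1]$ that is constant on $[-1,\frac12]$, has $a''<0$ on $(\frac12,1)$, and equals $\sin(1-t)$ near $t=1$. The metric
\[
dt^2+a(t)^2d\theta^2+a(-t)^2d\phi^2
\]
on $S^3$ is flat for $|t|\le\frac12$ and has $R>0$ elsewhere. Multiply it by $(1+\varepsilon v(t))^4$, where $v=-t^2$ for $|t|\le\frac12$ and $v$ is constant near $\pm1$. For small $\varepsilon>0$ we get $R>0$ everywhere. With $\sigma(\phi)=-\phi$, the torus $F=\{t=0\}$ and the local involution $t\mapsto-t$, this is a triple, which we call the \emph{block}. Its half is an annulus.

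The Gromov--Lawson connected sum \cite{GL80b} preserves $R>0$. It is carried out in small geodesic balls, using their polar coordinates and a linear isometry between the tangent spaces at the centres. It therefore respects local isometries that fix the centres and are intertwined by this linear isometry. This gives two operations on triples.
\begin{itemize}
\item Sum with the block at points where the surfaces meet the mirror spheres. In the half, this is a boundary connected sum with an annulus. The genus is unchanged, and a new boundary curve, enclosing no other, appears next to a chosen one. Composing the linear isometry with the reflection across $F$ puts it on either side. So we can attach a leaf to any vertex of the boundary graph.
\item Sum with two copies of the block at points $p\ne\sigma(p)$ of $F$, symmetrically, joining $F$ to the two tori. In the half, this raises the genus by one and does not change the boundary.
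\end{itemize}
Every finite tree with at least one edge arises from a single edge by attaching leaves. Starting from the disc, we thus reach every genus and tree.
\end{proof}

\end{document}
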